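\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bqn}{\begin{equation}}
\newcommand{\eqn}{\end{equation}}

\title[Stability of Equilibria with Nonlinear Diffusion]
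{Stability of Equilibria in Population Models with Nonlinear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle of linearized stability and instability is proved for age structured population models with quasilinear diffusion. The flux may contain the gradient of the total population, so that all ages are coupled in the highest order. This coupling is subject to a parabolicity condition, which is shown to be equivalent to maximal regularity of the linearized problem. We then determine the stability of the positive equilibria bifurcating from the trivial one, show that regular backward arcs of the global branch are unstable, and prove a Hopf bifurcation theorem. In the logistic model, avoidance of crowding leaves the entire branch stable if it is independent of age, and can produce time-periodic spatial patterns if it is not.
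\end{abstract}

\keywords{Age structure, nonlinear diffusion, cross-diffusion, linearized stability, Hopf bifurcation, maximal regularity.
\\
{\it Mathematics Subject Classifications (2020)}: 35B35, 35B32, 35K59, 92D25.}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the stability of equilibria of age and spatially structured populations whose dispersal depends on their density. Written abstractly, the evolution is described by
\begin{align}
&\partial_tu+\partial_au+A(u,\bar u,a)\,u+B(u,\bar u,a)\,\bar u=0\ ,\qquad t>0\ ,\quad a\in J\ ,\label{1}\\
&u(t,0)=n\int_0^{a_m}b(u,\bar u,a)\,u(t,a)\,\rd a\ ,\qquad t>0\ .\label{2}
\end{align}
Here $u(t,a)$ is the spatial density of the individuals of age $a\in J:=[0,a_m]$, an element of a Banach space $E_0$, and
$$
\bar u(t):=\int_0^{a_m}\varrho(a)\,u(t,a)\,\rd a
$$
is a weighted total population. The unbounded operator $A$ accounts for diffusion and mortality, $nb$ is the birth modulus, and the unbounded operator $B$, which may have the same order as $A$, describes movement in response to the total population. The guiding example is
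\bqn\label{3}
\partial_tu+\partial_au=\dv_x\big(d\,\nabla_xu+\chi\,u\,\nabla_x\bar u\big)-\mu\,u
\eqn
with $d>0$, $\chi$, and $\mu$ depending on $(a,x,u,\bar u)$. For $\chi>0$ it combines random motion with the dispersal away from crowded places considered by Gurtin and MacCamy \cite{GM} (see also \cite{BI}).

For $B\equiv0$ the existence of equilibria is well understood. Building on Cushing's work on models without space \cite{Cu}, Walker showed that, after a normalization of $b$, positive equilibria bifurcate from the trivial one at $n=1$ \cite{W09} and form an unbounded continuum. The latter was done in \cite{W10} for nonlinearities of lower order and in \cite{W13} for quasilinear diffusion. These papers are motivated by the asymptotic behavior of the evolution, for which one has to know which of the equilibria attract. Without spatial movement this is decided by the principle of linearized stability \cite{Pr,Webb}; the link with the direction of bifurcation is studied in \cite{Cu}, and Hopf bifurcation in \cite{MR}. For {\it linear} diffusion the principle was established by Walker and Zehetbauer \cite{WZ} and completed by Walker \cite{W23}, and convergence results for particular models are in \cite{La88}. For nonlinear diffusion there are existence theorems for the evolution problem \cite{BI,La85,WDCDS}, but we know of no linearization principle, even when $B\equiv 0$. The method of \cite{WZ,W23} needs nonlinearities of lower order. The theory of quasilinear parabolic equations \cite{PS} does not apply either, since aging is a transport process and the linearization does not generate an analytic semigroup.\\

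In Section~\ref{S2} we prove the principle of linearized stability and instability for \eqref{1}, \eqref{2} (Theorem~\ref{T1}). Apart from smoothness we need only maximal regularity of $A$ at the equilibrium and a parabolicity condition, which is void if $B\equiv0$. This condition plays the role of Amann's normal ellipticity \cite{Am90}, and Proposition~\ref{P1} shows that it is necessary and sufficient for solving the linearized problem without loss of regularity. For \eqref{3} with $\chi,\varrho\ge0$ it holds at every nonnegative equilibrium, in any space dimension. The proof rests on two observations. First, maximal regularity is available along each characteristic, and over short times the coupling between characteristics is close to that of a population in which nobody ages. Second, characteristics interact only through averages over age, and these averages are compact, much as velocity averages are in kinetic theory \cite{GLPS}. This gives the eventual compactness on which, as in \cite{W23}, the passage from eigenvalues to stability is based.

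Section~\ref{S3} concerns the branch of positive equilibria. The trivial equilibrium loses its stability at $n=1$, the bifurcating equilibria are stable or unstable according to the direction of the branch, and regular backward arcs are unstable however far they are from the bifurcation point. In Section~\ref{S4} we prove a Hopf bifurcation theorem and apply the theory to the logistic model. There the whole branch is stable if $\chi\geq 0$ is constant, whatever $d$ is, while a suitable $\chi=\chi(a)>0$ generates oscillating spatial patterns.\\

We write $\ml(E,F)$ for the bounded linear operators between Banach spaces, $r(\cdot)$ for the spectral radius, and $C_b^\infty$ for the smooth maps all of whose derivatives are bounded on bounded sets. Spaces are complexified when spectra are discussed.

\subsection*{General assumptions.}
Let $a_m<\infty$ and $p\in(1,\infty)$. Let $E_1\hookrightarrow E_0$ and $F_1\hookrightarrow F_0$ be real Banach spaces, the first embedding being dense and compact, and let $\varrho\in C(J,\ml(E_j,F_j))$ for $j=0,1$. Usually $F_j=E_j$; the choice $F_j=E_j^k$ allows for several weights. With $\varsigma:=1-1/p$ we put $E_\varsigma:=(E_0,E_1)_{\varsigma,p}$, $F_\varsigma:=(F_0,F_1)_{\varsigma,p}$, and
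$$
\E_0:=L_p(J,E_0)\ ,\qquad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\hookrightarrow C(J,E_\varsigma)\ .
$$
The embedding $\E_1\hookrightarrow L_p(J,E_\varsigma)$ is compact. An operator $A\in\ml(E_1,E_0)$ has {\it maximal regularity} if $w\mapsto(w'+Aw,w(0))$ is an isomorphism from $\E_1$ onto $\E_0\times E_\varsigma$. This property is open and independent of the length of $J$, and it implies that $-A$ generates an analytic semigroup. We shall use the following fact.

\smallskip
\noindent{\bf (MR)} {\it Let $A\in C(J,\ml(E_1,E_0))$ be such that each $A(a)$ has maximal regularity, and let $R\in L_p(J,\ml(E_\varsigma,E_0))$. Then, on each interval $I=[\alpha,\alpha']\subset J$, the problem $w'+(A+R)w=f$, $w(\alpha)=w^0$, has a unique solution, with
$$
\|w\|_{L_p(I,E_1)}+\|w'\|_{L_p(I,E_0)}+\|w\|_{C(I,E_\varsigma)}\le c\big(\|f\|_{L_p(I,E_0)}+\|w^0\|_{E_\varsigma}\big)
$$
and $c$ independent of $I$.}
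\smallskip

\noindent For $R=0$ see \cite{Am04,PSch}; the term $Rw$ is a small perturbation on short intervals.

\section{Linearized Stability and Instability}\label{S2}

Regarding the coefficients as functions of $(u,\bar u)$ with values in functions of $a$, we suppose that
\bqn\label{H0}
(A,B,b)\in C_b^\infty\Big(E_\varsigma\times F_\varsigma\,,\,C\big(J,\ml(E_1,E_0)\times\ml(F_1,E_0)\times\ml(E_\varsigma)\big)\Big)\ .
\eqn
The phase space is $X:=L_\infty(J,E_\varsigma)$, on which we define $\ell(w):=\int_0^{a_m}b(w(a),\bar w,a)w(a)\,\rd a$. Equilibria are the zeros of the smooth map $G:\R\times\E_1\to\E_0\times E_\varsigma$,
$$
G(n,\phi):=\big(\phi'+A(\phi,\bar\phi,\cdot)\phi+B(\phi,\bar\phi,\cdot)\bar\phi\,,\ \phi(0)-n\ell(\phi)\big)\ .
$$
We fix an equilibrium $(n,\phi)$ and write $A_\phi(a):=A(\phi(a),\bar\phi,a)$ and $B_\phi(a):=B(\phi(a),\bar\phi,a)$. Both are continuous in $a$. The derivative $L:=\partial_\phi G(n,\phi)$ has the form
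$$
L\psi=\big(\psi'+(A_\phi+R_1)\psi+(B_\phi+R_2)\bar\psi\,,\ \psi(0)-\ell_\phi\psi\big)\ ,\qquad \ell_\phi\psi=\int_0^{a_m}\beta_\phi(a)\psi(a)\,\rd a\ ,
$$
with $\beta_\phi\in C(J,\ml(E_\varsigma))$. The terms $R_j$ consist of derivatives of $A$ and $B$ applied to $\phi(a)$ and $\bar\phi$, so that $R_1\in L_p(J,\ml(E_\varsigma,E_0))$ and $R_2\in L_p(J,\ml(F_\varsigma,E_0))$. Put $\iota\psi:=(\psi,0)$. We call $\lambda\in\C$ an {\it eigenvalue} of $\phi$ if $\lambda\iota+L$ is not injective. Multiplicities are defined by the Jordan chains $(\lambda\iota+L)\psi_j=-\iota\psi_{j-1}$, where $\psi_{-1}:=0$.

Our structural assumptions are that
\bqn\label{H1}
A_\phi(a)\ \text{has maximal regularity for each}\ a\in J
\eqn
and, with
$$
(KV)(t):=\int_0^{a_m}\varrho(a)\int_0^te^{-(t-\sigma)A_\phi(a)}B_\phi(a)V(\sigma)\,\rd\sigma\,\rd a\ ,
$$
that
\bqn\label{H2}
1+K\ \text{is an automorphism of}\ L_p((0,\delta_0),F_1)\ \text{for some}\ \delta_0>0\ .
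\eqn
This is the parabolicity condition. Note that it involves neither aging nor births, and that \eqref{H1}, \eqref{H2} persist under small perturbations of $\phi$ and of the coefficients.\\

To define solutions let $T>0$. For $s\in(-a_m,T)$ we set
$$
u_s(t):=u(t,t-s)\ ,\qquad t\in I_s:=\{t\in[0,T]\,;\,t-s\in J\}\ ,
$$
and call $u_s$ the {\it cohort} born at time $s$. We identify $u$ with the family of its cohorts, which is assumed to depend measurably on $s$ and is given up to a null set of $s$. With
$$
|u|_s:=\|u_s\|_{L_p(I_s,E_1)}+\|u_s'\|_{L_p(I_s,E_0)}+\|u_s\|_{C(I_s,E_\varsigma)}
$$
we let $\X_0(T)$ and $\X_1(T)$ be the Banach spaces defined by the norms
$$
\|f\|_{\X_0(T)}:=\operatorname*{ess\,sup}_s\|f_s\|_{L_p(I_s,E_0)}\ ,\qquad \|u\|_{\X_1(T)}:=\operatorname*{ess\,sup}_s|u|_s\ .
$$
If $u\in\X_1(T)$, then $u(t)\in X$ for {\it every} $t\in[0,T]$, and $(\partial_t+\partial_a)u$ stands for the family $(u_s')$. Writing integrals over $a$ as integrals over $s$, we see from dominated convergence that $\bar u$, $\ell(u)$, and $\ell_\phi u$ are continuous in $t$, and from Minkowski's inequality that
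\bqn\label{av}
\|\bar u\|_{L_p((0,T),F_1)}+\|\bar u\|_{C([0,T],F_\varsigma)}+\|\ell_\phi u\|_{C([0,T],E_\varsigma)}\le c\int_{-a_m}^T|u|_s\,\rd s\ .
\eqn
Let $\Y(T):=\X_0(T)\times L_\infty((0,T),E_\varsigma)\times X$ and
$$
\mathcal F(u):=\big(\partial_tu+\partial_au+A(u,\bar u,\cdot)u+B(u,\bar u,\cdot)\bar u\,,\ u(\cdot,0)-n\ell(u)\,,\ u(0)\big)\ .
$$
The coefficients depend on $u$ only through the bounded function $(u,\bar u)$ with values in $E_\varsigma\times F_\varsigma$. Hence \eqref{H0}, \eqref{av}, and Taylor's formula give $\mathcal F\in C_b^\infty(\X_1(T),\Y(T))$, with bounds that are uniform for bounded $T$. A {\it solution} on $[0,T]$ with initial value $u^0\in X$ is a function $u\in\X_1(T)$ with $\mathcal F(u)=(0,0,u^0)$. Solutions on other intervals are defined by translation and concatenation. The initial value need not satisfy \eqref{2}.

We begin with the linearization $\sL:=D\mathcal F(\phi)$.

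\begin{prop}\label{P1}
Suppose \eqref{H0} and \eqref{H1}. Then $\sL:\X_1(T)\to\Y(T)$ is an isomorphism for every $T>0$ if and only if \eqref{H2} holds. In this case $\|\sL^{-1}\|$ is bounded for bounded $T$.
\end{prop}

\begin{proof}
The last assertion follows from the first by extending data by zero. We write $\sL=\sM+\sN\Gamma$, where
\begin{align*}
\sM v&:=\big(\partial_tv+\partial_av+(A_\phi+R_1)v\,,\ v(\cdot,0)\,,\ v(0)\big)\ ,\\
\Gamma v&:=(\bar v,\bar v,\ell_\phi v)\in\W(T):=L_p((0,T),F_1)\times L_\infty((0,T),F_\varsigma\times E_\varsigma)\ ,\\
\sN(V,W,h)&:=(B_\phi V+R_2W,-h,0)\ .
\end{align*}
The operator $\sM$ acts on each cohort separately and is an isomorphism by (MR). The norms of $\sM^{-1}$, $\Gamma$, and $\sN$ are bounded for bounded $T$. Consequently, $\sL$ is invertible if and only if $\sT:=1+\Gamma\sM^{-1}\sN$ is invertible on $\W(T)$, and then
\bqn\label{wood}
\sL^{-1}=\sM^{-1}-\sM^{-1}\sN\,\sT^{-1}\Gamma\sM^{-1}\ ,\qquad \sT^{-1}=1-\Gamma\sL^{-1}\sN\ .
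\eqn
We compute $\sT$ for $T=\delta\to0$. Since $R_2$ is $p$-integrable, $\|R_2W\|_{\X_0(\delta)}=o(1)\|W\|_\infty$. The function $\sM^{-1}(0,h,0)$ vanishes on the cohorts with $s<0$, so its image under $\Gamma$ has norm at most $c\delta\|h\|_\infty$ by \eqref{av}. Thus the last two components of $\W(\delta)$ contribute $o(1)$ to $\Gamma\sM^{-1}\sN$.

Next let $v:=\sM^{-1}(B_\phi V,0,0)$ and $\alpha\in(0,a_m-\delta)$. The cohort $w:=v_{-\alpha}$ is defined on all of $[0,\delta]$ and satisfies $w(0)=0$ and $w'+A_\phi(\alpha)w=B_\phi(\alpha)V+g$, where
$$
g(t):=\big[A_\phi(\alpha)-A_\phi(\alpha+t)-R_1(\alpha+t)\big]w(t)+\big[B_\phi(\alpha+t)-B_\phi(\alpha)\big]V(t)\ .
$$
The norm of $g$ in $L_p((0,\delta),E_0)$ is $o(1)\|V\|$, uniformly in $\alpha$. By \eqref{H1} and the continuity of $\varrho$,
$$
\varrho(\alpha+t)w(t)=\varrho(\alpha)\int_0^te^{-(t-\sigma)A_\phi(\alpha)}B_\phi(\alpha)V(\sigma)\,\rd\sigma+o(1)\|V\|
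$$
in $L_p((0,\delta),F_1)$. The remaining cohorts, and the remaining ages in the definition of $K$, have measure $O(\delta)$. Integrating in $\alpha$ we obtain $\bar v=KV+o(1)\|V\|$. Therefore, with respect to the two factors of $\W(\delta)$,
\bqn\label{tri}
\sT=\begin{pmatrix}1+K&0\\ O(1)&1\end{pmatrix}+o(1)\qquad\text{as}\quad\delta\to0\ .
\eqn

Suppose \eqref{H2}. The operator $1+K$ commutes with the right translations on $L_p((0,\delta_0),F_1)$, and so does its inverse. Both thus preserve the functions supported in $[\delta_0-\delta,\delta_0]$. Hence $1+K$ is invertible on $L_p((0,\delta),F_1)$ with a bound independent of $\delta\le\delta_0$. By \eqref{tri}, $\sT$ and $\sL$ are invertible for all small $\delta$. As the problem is autonomous and $v(\delta)\in X$, finitely many such steps give the assertion for any $T$.

Conversely, if $\sL$ is invertible for all $T$, then $\sT^{-1}$ stays bounded as $\delta\to0$ by \eqref{wood}. So the matrix in \eqref{tri} is invertible for small $\delta$, which gives \eqref{H2}.
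\end{proof}

For $v^0\in X$ let $S(t)v^0:=v(t)$, where $v:=\sL^{-1}(0,0,v^0)$. This defines a semigroup of bounded operators on $X$, which is not strongly continuous in general. By $\mathcal Df\in\E_1$ we denote the solution to $\psi'+(A_\phi+R_1)\psi=f\in\E_0$ with $\psi(0)=0$.

\begin{lem}\label{L1}
Suppose \eqref{H0}, \eqref{H1}, and \eqref{H2}. Then $S(T)$ is compact for $T>a_m$.
\end{lem}

\begin{proof}
Choose $\zeta\in C^1([0,T])$ with $\zeta(0)=0$ and $\zeta=1$ on $[T-a_m,T]$. Let $v^0$ range over the unit ball of $X$, and put $v:=\sL^{-1}(0,0,v^0)$ and $y:=\sM^{-1}(\zeta'v,0,0)$. Since $\sL(\zeta v)=(\zeta'v,0,0)$, \eqref{wood} gives
$$
\zeta v=y-\sM^{-1}\sN\,\sT^{-1}\Gamma y\ .
$$
The cohorts present at time $T$ live where $\zeta'=0$, whence $y(T)=0$. Thus $S(T)v^0$ is the image of $\Gamma y$ under a fixed bounded operator, and it suffices to show that the $\Gamma y$ form a relatively compact subset of $\W(T)$.

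Put $f^s(a):=\zeta'(s+a)v(s+a,a)$ if $s+a\in[0,T]$, and $f^s(a):=0$ otherwise. The cohorts $v_s$ are bounded in $W_p^1(I_s,E_0)\cap C(I_s,E_\varsigma)$, and $E_\varsigma$ is compactly embedded in $E_0$. By the Arzel\`a--Ascoli theorem and the continuity of translations in $L_p$, the $f^s$ lie in a compact subset of $\E_0$ that is independent of $s$ and $v^0$. Hence the functions $\eta^s:=\mathcal Df^s$ lie in a fixed compact subset of $\E_1$, and $y(t,a)=\eta^{t-a}(a)$.

Given $\ve>0$, let $\psi_1,\dots,\psi_k\in\E_1$ be an $\ve$-net for this set. There is a measurable partition $(M_j)$ of $(-a_m,T)$, depending on $v^0$, such that $y$ differs from $\sum_j\mathbf 1_{M_j}(t-a)\psi_j(a)$ by at most $c\ve$ in $\X_1(T)$. The components of $\Gamma$ applied to the $j$-th summand are of the form
$$
t\mapsto\int_0^{a_m}g(t-a)\,h(a)\,\rd a
$$
with a scalar function $|g|\le1$ and the {\it fixed} function $h=\varrho\psi_j\in L_1(J,F_1)$ or $h=\beta_\phi\psi_j\in L_1(J,E_\varsigma)$. Approximate $h$ in $L_1$ by smooth, compactly supported functions with values in finite dimensional subspaces. The Arzel\`a--Ascoli theorem then shows that, as $g$ varies, these convolutions form a relatively compact subset of $C([0,T],F_1)$ and $C([0,T],E_\varsigma)$, respectively. Therefore all $\Gamma y$ lie within distance $c\ve$ of a compact set. Since $\ve$ was arbitrary, the assertion follows.
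\end{proof}

\begin{lem}\label{L2}
Suppose \eqref{H0}, \eqref{H1}, \eqref{H2}, and let $T>a_m$. The nonzero spectrum of $S(T)$ consists of the numbers $e^{\lambda T}$ with $\lambda$ an eigenvalue of $\phi$, and its spectral subspaces are spanned by the corresponding Jordan chains. In particular, each right half plane contains finitely many eigenvalues, all of finite multiplicity. If $e^{\lambda T}$ is not in the spectrum of $S(T)$, then $\lambda\iota+L$ is an isomorphism from $\E_1$ onto $\E_0\times E_\varsigma$.
\end{lem}

\begin{proof}
Let $Y$ be the spectral subspace of a nonzero spectral point of $S(T)$. It is finite dimensional by Lemma~\ref{L1}, and it is invariant under $S(t)$. The functionals $\psi\mapsto\int_0^{a_m}\langle g(a),\psi(a)\rangle\,\rd a$ with $g\in C(J,E_\varsigma')$ separate the points of $X$ and are continuous along each $v\in\X_1(T)$. Hence $S(t)|_Y$ is continuous in $t$ and equals $e^{tZ}$ for some $Z\in\ml(Y)$. A Jordan chain $(\psi_j)$ of $Z$ for $\lambda$ yields the solutions $e^{\lambda t}\sum_{i\le j}t^i\psi_{j-i}/i!$ of the linearized problem. We restrict them to a cohort with $0<s<T-a_m$, which passes through all ages, and obtain inductively that $\psi_j\in\E_1$ and $(\lambda\iota+L)\psi_j=-\iota\psi_{j-1}$. Conversely, any chain satisfying these relations yields such solutions and thus lies in the spectral subspace of $e^{\lambda T}$.

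For the last assertion let $(f,h)\in\E_0\times E_\varsigma$. There is exactly one $v^0\in X$ for which the solution to $\sL v=(e^{\lambda t}f,e^{\lambda t}h,v^0)$ on $[0,\infty)$ satisfies $v(T)=e^{\lambda T}v^0$, that is, for which $e^{-\lambda t}v(t)$ is $T$-periodic. For $\sigma>0$ the function $e^{-\lambda\sigma}v(\sigma+\cdot)$ has the same properties, so $v(\sigma)=e^{\lambda\sigma}v^0$. As before, $v^0\in\E_1$ and $(\lambda\iota+L)v^0=(f,h)$. Injectivity follows from the first part.
\end{proof}

We turn to the nonlinear problem.

\begin{lem}\label{L3}
Suppose \eqref{H0}, \eqref{H1}, \eqref{H2}, and let $T>0$. There are $r_0,c>0$ such that each $u^0$ with $\|u^0-\phi\|_X<r_0$ is the initial value of a solution $u\in\X_1(T)$, which is unique on every interval $[0,T']\subset[0,T]$ and satisfies $\|u-\phi\|_{\X_1(T)}\le c\|u^0-\phi\|_X$. The map $u^0\mapsto u$ is smooth with bounded derivatives, and its derivative at $\phi$ is $\sL^{-1}(0,0,\cdot)$. Moreover, $t\mapsto u(t)\in X$ is continuous on $(a_m,T-a_m)$.
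\end{lem}

\begin{proof}
Existence, the estimate, and smoothness follow from Proposition~\ref{P1} and the inverse function theorem. The uniform bounds on $\sL^{-1}$ and $D^2\mathcal F$ also give $r_1>0$ such that $\mathcal F$ is injective on the ball of radius $r_1$ around $\phi$ in $\X_1(\delta)$ for every $\delta\le T$.

For uniqueness we show that any solution $\tilde u$ with $\|\tilde u(0)-\phi\|_X\le\eta$ lies in this ball for some $\delta>0$, provided $\eta>0$ is small. Let $U$ be the total population of $\tilde u$. By continuity, $U(t)$ and $\tilde u(t,0)$ are within $c\eta$ of $\bar\phi$ and $\phi(0)$ for $t\le\delta$ if $\delta$ is small. Each cohort $w$ of $\tilde u-\phi$ solves
$$
w'+A_\phi w=-\big[A(\tilde u,U,\cdot)-A_\phi\big](w+\phi)-B(\tilde u,U,\cdot)U+B_\phi\bar\phi\ .
$$
Let $y(t)$ be the norm $|\cdot|_s$ of $w$, taken up to time $t\le\delta$. As long as $y\le1$, (MR) gives
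$$
y\le c\eta+c(y+\eta)(y+o(1))+o(1)\ .
$$
Here $o(1)$ stands for the $L_p$-norms of $\|\phi(\cdot)\|_{E_1}$, $\|U(\cdot)\|_{F_1}$, and $\|\bar\phi\|_{F_1}$ over intervals of length $\delta$, which tend to zero uniformly in $s$. Since $y$ is continuous and initially at most $c\eta$, we get $y\le c'\eta<r_1$ for small $\eta$ and $\delta$, as claimed. Applying this at the last time up to which $u$ and $\tilde u$ coincide, we obtain uniqueness after decreasing $r_0$.

Finally, for $0<s<T-a_m$ the function $a\mapsto u(s+a,a)$ is close to $\phi$ in $\E_1$. It solves a Cauchy problem in $a$ whose data are $n\ell(u(s))\in E_\varsigma$ and $\bar u(s+\cdot)\in L_p(J,F_1)\cap C(J,F_\varsigma)$. By (MR) and the implicit function theorem it depends continuously on these data, and the data are continuous in $s$. Since $\E_1\hookrightarrow C(J,E_\varsigma)$, the last assertion follows.
\end{proof}

If $n$ and the coefficients depend smoothly on a parameter, the same proof shows that the constants are locally uniform and that $u$ depends smoothly on the parameter. We can now prove the main result.

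\begin{thm}\label{T1}
Suppose \eqref{H0}, and let $\phi\in\E_1$ be an equilibrium satisfying \eqref{H1} and \eqref{H2}.
\begin{itemize}
\item[(i)] If all eigenvalues have negative real part, then $\phi$ is exponentially stable. More precisely, let $\omega>0$ be such that $\re\lambda<-\omega$ for all eigenvalues. Then each $u^0$ near $\phi$ in $X$ is the initial value of a unique global solution, and, with $M$ independent of $u^0$,
$$
\|u(t)-\phi\|_X\le Me^{-\omega t}\|u^0-\phi\|_X\ ,\qquad t\ge0\ .
$$
\item[(ii)] If some eigenvalue has positive real part, then $\phi$ is unstable. More precisely, there is a solution on $(-\infty,0]$ with $u(0)\ne\phi$ that converges exponentially to $\phi$ in $X$ as $t\to-\infty$.
\item[(iii)] Let there be no eigenvalue on $i\R$, and let $k$ eigenvalues, counted with multiplicity, have positive real part. Then there are smooth manifolds $W^s$ and $W^u$ through $\phi$ in $X$, of codimension $k$ and dimension $k$, respectively, whose points lie on solutions converging exponentially to $\phi$ as $t\to\infty$ and $t\to-\infty$, respectively. A solution staying sufficiently near $\phi$ for all $t\ge0$ has $u(0)\in W^s$, and one doing so for all $t\le0$ has $u(0)\in W^u$.
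\end{itemize}
\end{thm}

\begin{proof}
Fix $T>a_m$ and let $\Phi(x):=u(T)-\phi$, where $u$ is the solution with initial value $\phi+x$. By Lemma~\ref{L3}, $\Phi$ is smooth near $0$ with derivative $S(T)$ at $0$, and it suffices to prove the assertions for the orbits of $\Phi$. Let $\vartheta>0$ be such that $S(T)$ has no spectrum on $|z|=\vartheta$, and let $P$ be the spectral projection for $|z|>\vartheta$. We work with sequences $(x_j)$ in $X$, normed by $\sup_j\vartheta^{-j}\|x_j\|_X$, and consider the maps
\begin{align*}
(x_j)_{j\ge0}&\mapsto\big((x_{j+1}-\Phi(x_j))_{j\ge0}\,,\,(1-P)x_0\big)&&\text{if}\quad\vartheta\le1\ ,\\
(x_j)_{j\le0}&\mapsto\big((x_{j+1}-\Phi(x_j))_{j<0}\,,\,Px_0\big)&&\text{if}\quad\vartheta\ge1\ .
\end{align*}
They are smooth near zero. Their derivatives at zero are isomorphisms, as one sees by summing the geometric series forward on $\ker P$ and backward on $\operatorname{rg}P$. By the inverse function theorem, the small forward orbits in this space are thus smoothly parametrized by $(1-P)x_0$, and the small backward orbits by $Px_0$.

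We now use Lemma~\ref{L2}. For (i) take $\vartheta=e^{-\omega T}$, so that $P=0$. For (ii) take $\vartheta>1$ with $P\ne0$. For (iii) take $\vartheta=1$; the orbits so obtained decay exponentially, because by uniqueness they agree with those obtained for $\vartheta$ slightly smaller, respectively larger, than $1$.
\end{proof}

For \eqref{3}, condition \eqref{H2} follows from a pointwise inequality.

\begin{example}\label{ex}\rm
Let $\Om\subset\R^N$ be a bounded smooth domain. Let $d>0$, $\chi$, $\mu$, and $b$ be smooth functions of $(a,x,u,\bar u)\in J\times\bar\Om\times\R^2$, and let $\varrho\in C(J)$. We consider \eqref{3}, \eqref{2} with the Dirichlet condition $u=0$ or the Neumann condition $\partial_\nu u=0$ on $\partial\Om$. Put $E_0=F_0:=L_q(\Om)$, and let $E_1=F_1$ consist of the functions in $W_q^2(\Om)$ satisfying the boundary condition. In the Dirichlet case take $p=q>N+2$, so that
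$$
E_\varsigma=\{w\in W_q^{2-2/q}(\Om)\,;\,w|_{\partial\Om}=0\}\hookrightarrow C^1(\bar\Om)\ .
$$
In the Neumann case take $q>N$ and $2<p<2q/(q-1)$, so that $E_\varsigma=B_{q,p}^{2-2/p}(\Om)$ carries no boundary condition. In both cases $E_\varsigma\hookrightarrow W_q^1(\Om)\hookrightarrow C(\bar\Om)$. The spaces $W_q^1(\Om)$ and $B_{q,p}^{2-2/p}(\Om)$ are algebras on which smooth functions act smoothly by composition \cite[Ch.~5]{RS}. Hence \eqref{H0} holds for
$$
A(u,\bar u,a)w:=-\dv(d\,\nabla w)+\mu w\ ,\qquad B(u,\bar u,a)V:=-\dv(\chi u\,\nabla V)\ .
$$
Given an equilibrium $\phi\in\E_1$, let $d_*(a,x)$ and $c_*(a,x)$ be the values of $d$ and $\chi u$ at $\phi$.
\end{example}

\begin{prop}\label{P2}
In Example~\ref{ex}, conditions \eqref{H1} and \eqref{H2} hold, and thus Theorem~\ref{T1} applies, provided that
\bqn\label{ell}
1+\int_0^{a_m}\frac{\varrho(a)\,c_*(a,x)}{\lambda+d_*(a,x)}\,\rd a\ne0\ ,\qquad x\in\bar\Om\ ,\quad\re\lambda\ge0\ .
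\eqn
This is the case for every equilibrium if $\chi\equiv0$, and for every nonnegative equilibrium if $\varrho\chi\ge0$.
\end{prop}

\begin{proof}
The last sentence is clear since $\re(\lambda+d_*)^{-1}>0$. We use \cite[Thm.~8.2]{DHP} in the following form. Let $Y$ be a UMD space and let $M\in C(\bar\Om,\ml(Y))$ have its spectra in $\{\re z>0\}$. Then $-M(x)\Delta$, subject to a boundary condition satisfying the Lopatinskii--Shapiro condition in a sector of half-angle greater than $\pi/2$, has maximal regularity in $L_q(\Om,Y)$. Both of our boundary conditions qualify. Indeed, the relevant equation on the half line is $v''=(|\xi|^2+\lambda M^{-1})v$. If $(\lambda,\xi)\ne0$ and $|\arg\lambda|$ exceeds $\pi/2$ only slightly or not at all, the operator in brackets has no spectrum in $(-\infty,0]$. With its invertible square root $\Sigma$, the decaying solutions are $e^{-y\Sigma}v(0)$, and they are in bijection with $v(0)$ as well as with $v'(0)$.

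The first order coefficients $\nabla d_*$ and $\nabla c_*$ are bounded in $C(J,L_q(\Om))$, and $q>N$. All lower order terms therefore have relative bound zero and do not affect maximal regularity. Taking $Y=\C$ we get \eqref{H1}. Next take $Y=L_q(J)$ and
$$
M(x)w:=d_*(\cdot,x)\,w+c_*(\cdot,x)\,\bar w\ .
$$
For $\re\lambda\ge0$, $\lambda+M(x)$ is a rank one perturbation of an invertible multiplication operator, and \eqref{ell} states that it is invertible. Hence $w\mapsto A_\phi w+B_\phi\bar w$ has maximal regularity in $L_q(J,E_0)$ with domain $L_q(J,E_1)$. Given $V_0\in L_p((0,1),F_1)$ we may thus solve
$$
\partial_tw+A_\phi w+B_\phi\bar w=-B_\phi V_0\ ,\qquad w(0)=0\ ,
$$
in which $a$ is only a parameter. Then $V:=V_0+\bar w$ satisfies $\bar w=-KV$, that is, $(1+K)V=V_0$. If, on the other hand, $(1+K)V=0$, then $w(t,a):=-\int_0^te^{-(t-\sigma)A_\phi(a)}B_\phi(a)V(\sigma)\,\rd\sigma$ has $\bar w=V$ and solves the homogeneous problem. So $w=0$ and $V=0$, which proves \eqref{H2}.
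\end{proof}

\section{Stability along the Branch of Positive Equilibria}\label{S3}

We now let $n>0$ vary. At the trivial equilibrium we suppose that
\bqn\label{H3}
B(0,0,\cdot)=0\ ,\quad\text{and}\quad A(0,0,a)\ \text{has maximal regularity for each}\ a\in J\ .
\eqn
Then \eqref{H1} and \eqref{H2} hold for all small $\phi$, and $R_1=R_2=0$ at $\phi=0$. For $w\in E_\varsigma$ let $\Pi_0(\cdot,0)w\in\E_1$ solve $\psi'+A(0,0,\cdot)\psi=0$ with $\psi(0)=w$. Put $b_0:=b(0,0,\cdot)$ and
$$
Q_\lambda:=\int_0^{a_m}e^{-\lambda a}\,b_0(a)\,\Pi_0(a,0)\,\rd a\ ,
$$
which is a compact operator on $E_\varsigma$. In the spirit of \cite{W10} we assume that
\bqn\label{H4}
\begin{aligned}
&E_\varsigma\ \text{is ordered by a closed proper cone with nonempty interior;}\\
&\Pi_0(a,0)\ \text{preserves this interior and}\ b_0(a)\Pi_0(a,0)\ \text{is positive for}\ a\in J\,;\\
&b_0(a)\Pi_0(a,0)\ \text{is strongly positive for}\ a\ \text{in a set}\ J_0\ \text{of positive measure;}\\
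&r(Q_0)=1\ .
\end{aligned}
\eqn
In Example~\ref{ex}, \eqref{H3} always holds. By the maximum principle, \eqref{H4} holds if $b\ge0$ is suitably normalized and $b(a,\cdot,0,0)>0$ on $\bar\Om$ for some $a$.

By the Krein--Rutman theorem \cite[Thm.~12.3]{DKM}, $1$ is a simple eigenvalue of $Q_0$, with an eigenvector $w_0$ in the interior of the cone and a strictly positive dual eigenvector $w_0'$. Put $\psi_0:=\Pi_0(\cdot,0)w_0$. At $(n,\phi)=(1,0)$ the equation $L\psi=(f,h)$ is equivalent to $\psi=\Pi_0(\cdot,0)\psi(0)+\mathcal Df$ and $(1-Q_0)\psi(0)=h+\int_0^{a_m}b_0\mathcal Df\,\rd a$. Hence
\bqn\label{ker}
\ker L=\R\psi_0\ ,\qquad\operatorname{rg}L=\ker\Lambda\ ,\qquad\Lambda(f,h):=\Big\langle w_0',h+\int_0^{a_m}b_0\mathcal Df\,\rd a\Big\rangle\ .
\eqn
Since $(\mathcal D\psi_0)(a)=a\psi_0(a)$, we have $\tau_*:=\Lambda(\iota\psi_0)>0$.

\begin{lem}\label{L4}
Suppose \eqref{H0}, \eqref{H3}, and \eqref{H4}. For $n>0$ the trivial equilibrium has a simple real eigenvalue $\lambda_0(n)$ with the sign of $n-1$. All other eigenvalues have smaller real part.
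\end{lem}

\begin{proof}
The eigenfunctions for $\lambda$ are $e^{-\lambda a}\Pi_0(a,0)w$ with $w=nQ_\lambda w\ne0$. For real $\lambda$, $r(Q_\lambda)$ is continuous and nonincreasing, and it tends to $0$ as $\lambda\to\infty$. It tends to $\infty$ as $\lambda\to-\infty$, since $Q_\lambda w_0\ge ce^{-\lambda a_1}w_0$ for $\lambda<0$ and some $a_1,c>0$. So there is $\lambda_0(n)$ with the sign of $n-1$ and $n\,r(Q_{\lambda_0(n)})=1$. Replacing $b_0(a)$ by $ne^{-\lambda_0(n)a}b_0(a)$, we may assume $n=1$ and $\lambda_0(n)=0$. Simplicity then follows from \eqref{ker} and $\tau_*>0$.

Let $w=Q_\lambda w\ne0$ with $\re\lambda\ge0$, where we may assume $\re w\ne0$. The function $y(t):=\re(e^{\lambda t}w)$ solves
$$
y(t)=\int_0^{a_m}b_0(a)\Pi_0(a,0)\,y(t-a)\,\rd a
$$
and is either periodic or tends to zero as $t\to-\infty$. Let $M>0$ be minimal such that $-Mw_0\le y\le Mw_0$ on $(-\infty,0]$. After a possible change of sign, $Mw_0-y(t_0)$ lies on the boundary of the cone for some $t_0\le0$. As $Mw_0-y$ solves the same equation, strong positivity forces $y(t_0-a)=Mw_0$ for almost all $a\in J_0$. By analyticity $y$ is constant, whence $\lambda=0$.
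\end{proof}

The curve in the next theorem was constructed in \cite{W09} for $B\equiv0$; the new part is its stability. Formula \eqref{exch} is of the type introduced in \cite{CR73}.

\begin{thm}\label{T2}
Suppose \eqref{H0}, \eqref{H3}, and \eqref{H4}.
\begin{itemize}
\item[(i)] The trivial equilibrium is exponentially stable for $0<n<1$ and unstable for $n>1$.
\item[(ii)] The nontrivial equilibria near $(1,0)$ lie on a smooth curve $(n(\ve),\phi(\ve))$ with $n(0)=1$ and $\phi(\ve)=\ve\psi_0+O(\ve^2)$, and they are positive precisely for $\ve>0$. For small $\ve>0$, $\phi(\ve)$ is exponentially stable if $n'(\ve)>0$ and unstable if $n'(\ve)<0$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Lemma~\ref{L4} and Theorem~\ref{T1}. We have $\partial_n\partial_\phi G(1,0)\psi_0=(0,-w_0)\notin\ker\Lambda$. Together with \eqref{ker} this allows us to apply the Crandall--Rabinowitz theorem \cite{CR71}, which provides the curve. The assertion on positivity holds because $\psi_0(J)$ is a compact subset of the interior of the cone.

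Let $L_\ve$ and $S_\ve$ belong to $\phi(\ve)$, and fix $T>a_m$. The operator $S_\ve(T)$ depends continuously on $\ve$ in $\ml(X)$. By Lemmas~\ref{L2} and~\ref{L4}, it has for small $\ve$ one simple eigenvalue near $1$, while the rest of its spectrum lies in a disc of radius less than $1$. So $\phi(\ve)$ has a simple eigenvalue $\lambda(\ve)$, which is real because nonreal eigenvalues come in conjugate pairs, and which tends to $0$. All other eigenvalues have negative real part.

The operator $\lambda(\ve)\iota+L_\ve$ is Fredholm of index zero, is not injective, and converges to $L_0$. By \eqref{ker} its range is the kernel of a functional $\Lambda_\ve$ with $\Lambda_\ve\to\Lambda$. Differentiating $G(n(\ve),\phi(\ve))=0$ gives $L_\ve\,\partial_\ve\phi=n'(\ve)\,(0,\ell(\phi(\ve)))$. We apply $\Lambda_\ve$ and use $\partial_\ve\phi\to\psi_0$ and $\ell(\phi(\ve))=\ve w_0+O(\ve^2)$ to get
\bqn\label{exch}
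\lambda(\ve)=-\ve\,n'(\ve)\Big(\frac{\langle w_0',w_0\rangle}{\tau_*}+o(1)\Big)\ .
\eqn
It remains to apply Theorem~\ref{T1}.
\end{proof}

The instability of backward arcs is a global phenomenon. The use of the Leray--Schauder index for questions of this kind goes back to \cite{Sa}.

\begin{thm}\label{T3}
Suppose \eqref{H0}, \eqref{H3}, \eqref{H4}, and let $n(\ve)$ not be constant on any interval $(0,\ve_1)$. Let the positive part of the curve of Theorem~\ref{T2} be continued to a $C^1$-curve of equilibria $(n(\ve),\phi(\ve))$, $0<\ve<\ve_*$, with nonvanishing tangent. Assume that at each of its points \eqref{H1} and \eqref{H2} hold and the total derivative $DG$ is onto. Then $\phi(\ve)$ has a positive eigenvalue, and is unstable, whenever $n'(\ve)<0$.
\end{thm}

\begin{proof}
Fix $T>a_m$ and a compact piece of the curve, and choose $\lambda_1>0$ with $e^{\lambda_1T}>\|S_\ve(T)\|$ on this piece. By Lemma~\ref{L2}, $H_\ve:=\lambda_1\iota+L_\ve$ is an isomorphism, and $H_\ve^{-1}L_\ve=1-\lambda_1H_\ve^{-1}\iota$ is a compact perturbation of the identity. Thus $DG$ has Fredholm index $1$, and its kernel is spanned by the tangent. If $l$ is a functional on $\R\times\E_1$ that is positive on the tangent, then $(l,H_\ve^{-1}DG)$ is an invertible compact perturbation of the identity on $\R\times\E_1$. Its Leray--Schauder index $i(\ve)\in\{\pm1\}$ does not depend on $l$, since the admissible $l$ form a convex set. It is therefore locally constant in $\ve$.

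If $n'(\ve)\ne0$, the choice $l(\nu,\psi):=n'(\ve)\nu$ makes the operator triangular. The eigenvalues of $\lambda_1H_\ve^{-1}\iota$ in $(1,\infty)$ are the numbers $\lambda_1/(\lambda_1-\lambda)$, where $\lambda$ runs through the positive eigenvalues of $\phi(\ve)$. If $k(\ve)$ is their total multiplicity, then
$$
i(\ve)=(-1)^{k(\ve)}\operatorname{sign}n'(\ve)\ .
$$
By \eqref{exch}, $i(\ve)=1$ at any small $\ve>0$ with $n'(\ve)\ne0$. Hence $i\equiv1$, so $k(\ve)$ is odd whenever $n'(\ve)<0$, and Theorem~\ref{T1} applies.
\end{proof}

\section{Periodic Solutions via a Fixed Point Argument}\label{S4}

Stability can also be lost through a pair of complex eigenvalues. Let $n$ and the coefficients in \eqref{H0} depend smoothly on a real parameter $\theta$, and let $\phi_0$ be an equilibrium for $\theta=0$ satisfying \eqref{H1} and \eqref{H2}. We suppose that, for some $\omega>0$,
\bqn\label{H5}
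\pm i\omega\ \text{are simple eigenvalues of}\ \phi_0\ ,\ \text{and no other eigenvalue lies in}\ i\omega\mathbb Q\ .
\eqn
In particular, $L$ is an injective Fredholm operator of index zero, so the equilibria near $\phi_0$ form a smooth family $\phi_\theta$. Let $S_\theta$ be the corresponding semigroups. Choose $T>a_m$ such that $e^{i\omega T}$ is a nonreal simple eigenvalue of $S_0(T)$; by Lemma~\ref{L2} this excludes only countably many $T$. Perturbing this eigenvalue, we continue $i\omega$ to an eigenvalue $\lambda(\theta)$ of $\phi_\theta$ with eigenfunction $\psi_\theta$, both continuous in $\theta$. We assume that
\bqn\label{H6}
\re\lambda(\theta)\ \text{has the sign of}\ \theta\ \text{for small}\ \theta\ .
\eqn

\begin{thm}\label{T4}
Suppose \eqref{H5} and \eqref{H6}. For each small $\ve>0$ there is a parameter $\theta_\ve$ for which \eqref{1}, \eqref{2} have a nonconstant time-periodic solution $u_\ve$. One has $\theta_\ve\to0$ as $\ve\to0$, and $u_\ve(0)=\phi_{\theta_\ve}+\ve\re\psi_{\theta_\ve}+O(\ve^2)$ in $X$.
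\end{thm}

\begin{proof}
Fix a multiple $\tau_0>T+a_m$ of $2\pi/\omega$ and apply Lemma~\ref{L3} on $[0,\tau_0+2a_m]$. The solution with initial value $\phi_\theta+v$ equals $\phi_\theta+S_\theta(\tau)v+\mathcal N(\theta,\tau,v)$ at time $\tau$. Here $\mathcal N(\theta,\tau,0)=0$, and the Lipschitz constant of $\mathcal N$ in $v$ on the ball of radius $\ve$ is $O(\ve)$. As a uniform limit of difference quotients of solutions, $S_\theta(\tau)v$ is continuous in $\tau>a_m$. So $\mathcal N$ is continuous near $(0,\tau_0,0)$. Moreover, $S_\theta(\tau)=S_\theta(\tau-T)S_\theta(T)$ is norm continuous in $(\theta,\tau)$ near $(0,\tau_0)$, because the second factor is compact.

Let $P_\theta$ be the spectral projection of $S_\theta(T)$ onto $\{\re(z\psi_\theta)\,;\,z\in\C\}$. It commutes with $S_\theta(\tau)$. By \eqref{H5} and Lemma~\ref{L2}, $1-S_\theta(\tau)+P_\theta$ is invertible at $(0,\tau_0)$, and hence nearby. We look for a fixed point $v=S_\theta(\tau)v+\mathcal N(\theta,\tau,v)$ of the form $v=\ve\re\psi_\theta+w$ with $P_\theta w=0$. The component of this equation in $\ker P_\theta$ reads
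$$
w=\big(1-S_\theta(\tau)+P_\theta\big)^{-1}(1-P_\theta)\,\mathcal N(\theta,\tau,\ve\re\psi_\theta+w)\ .
$$
The contraction principle yields a solution $w=O(\ve^2)$ that is continuous in $(\theta,\tau)$. After division by $\ve$, the other component becomes $e^{\lambda(\theta)\tau}=1+O(\ve)$. Taking logarithms, it suffices to solve
$$
\lambda(\theta)\tau-i\omega\tau_0=g_\ve(\theta,\tau)
$$
with a continuous function $g_\ve=O(\ve)$. Consider a small rectangle $|\theta|\le\eta_1$, $|\tau-\tau_0|\le\eta_2$ with $\eta_1$ small compared with $\eta_2$. By \eqref{H6} the real part of the left side has opposite signs on the edges $\theta=\pm\eta_1$, and its imaginary part has opposite signs on the edges $\tau=\tau_0\pm\eta_2$. For small $\ve$ the Poincar\'e--Miranda theorem gives a solution $(\theta_\ve,\tau_\ve)$, and the rectangle can be shrunk as $\ve\to0$. The resulting solution of \eqref{1}, \eqref{2} is $\tau_\ve$-periodic. It is not constant, since $v\ne0$ and $\phi_\theta$ is the only equilibrium near $\phi_0$.
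\end{proof}

We apply the theory to the simplest density dependent vital rates.

\begin{example}\label{ex2}\rm
In Example~\ref{ex} take Neumann conditions, $\varrho\equiv1$, and
$$
\mu=\mu_0(a)+\bar u\ ,\qquad b=b(a)\ge0\ ,\qquad d=d(a,u,\bar u)>0\ ,\qquad\chi=\chi(a)\ge0\ .
$$
Let $\pi_0(a):=\exp(-\int_0^a\mu_0)$ and $\int_0^{a_m}b\pi_0\,\rd a=1$. For $n>1$ there is a unique $m>0$ such that $k(a):=nb(a)\pi_0(a)e^{-ma}$ has integral $1$. The multiple $\phi^n$ of $\pi_0(a)e^{-ma}$ with integral $m$ is an equilibrium independent of $x$. These equilibria form an unbounded branch emanating from $(1,0)$, and Proposition~\ref{P2} applies to all of them.
\end{example}

\begin{prop}\label{P3}
Consider Example~\ref{ex2}.
\begin{itemize}
\item[(i)] If $\chi$ is constant, then $\phi^n$ is exponentially stable for every $n>1$.
\item[(ii)] Let the Neumann Laplacian on $\Om$ have a simple nonzero eigenvalue, as it does on an interval. Then there are $a_m$, $\mu_0$, $b$, $n$, a constant $d$, and a smooth family $\chi_\theta(a)>0$ such that $\phi^n$ is unstable for small $\theta>0$, and such that positive time-periodic solutions, depending on both $t$ and $x$, bifurcate from $\phi^n$ at $\theta=0$.
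\end{itemize}
\end{prop}

\begin{proof}
Write $\phi:=\phi^n$. We project an eigenfunction onto a Neumann eigenfunction of $-\Delta$ with eigenvalue $\kappa\ge0$ and write the coefficient as $\phi(a)z(a)$. This gives
\bqn\label{mode}
z'+(\lambda+\kappa d_*)z=-(1+\kappa\chi)V\ ,\qquad z(0)=\int_0^{a_m}kz\,\rd a\ ,\qquad V=\int_0^{a_m}\phi z\,\rd a\ .
\eqn

(i) Let $\re\lambda\ge0$ and $\gamma:=1+\kappa\chi>0$. We show that $z=0$. Put $e_\kappa(a):=\exp(-\kappa\int_0^ad_*)$ and note that $\int ke_\kappa<1$ if $\kappa>0$.

First let $\lambda=0$. If $\kappa>0$, the first two equations in \eqref{mode} show that $z$ is $-V$ times a positive function, and the third gives $V=0$. If $\kappa=0$, then $z(a)=z(0)-aV$. The second equation gives $V=0$, and the third $z(0)=0$.

Now let $\lambda\ne0$, and put $y:=-\gamma V/\lambda$ and $\zeta:=z-y$. Then
$$
\zeta'+(\lambda+\kappa d_*)\zeta=-\kappa d_*y\ ,\qquad\zeta(0)=\int_0^{a_m}k\zeta\,\rd a\ ,\qquad(\lambda+\gamma m)\,y=-\gamma\int_0^{a_m}\phi\zeta\,\rd a\ .
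$$
If $\kappa=0$, then $\zeta=0$ because $|\int ke^{-\lambda a}|<1$, and so $y=0$. If $\kappa>0$, the first equation gives $|\zeta|\le e_\kappa|\zeta(0)|+(1-e_\kappa)|y|$. The second then gives $|\zeta(0)|\le|y|$, whence $|\zeta|\le|y|$ on $J$. Since $|\lambda+\gamma m|>\gamma m$, the third forces $y=0$, and thus $\zeta=0$. Theorem~\ref{T1} now yields (i). Note that the case $\kappa=0$ did not involve $\chi$.

(ii) Take $a_m=1$, $\mu_0=0$, and $m=1$, so that $\phi(a)=ce^{-a}$. Any smooth probability density $k$ arises from some $b$ and $n>1$. For $\re\nu>0$ let $w_\nu$ be the solution to
$$
\nu w_\nu-w_\nu'=\phi+k\,w_\nu(0)\ ,\qquad w_\nu(1)=0\ .
$$
With $\hat f(\nu):=\int_0^1e^{-\nu a}f(a)\,\rd a$, it is given by
$$
w_\nu(a)=\int_a^1e^{-\nu(\sigma-a)}\big(\phi(\sigma)+k(\sigma)w_\nu(0)\big)\,\rd\sigma\ ,\qquad w_\nu(0)=\frac{\hat\phi(\nu)}{1-\hat k(\nu)}\ .
$$
Let $d$ be constant, $\kappa>0$, and $\re\nu>0$ for $\nu:=\lambda+\kappa d$. The first two equations in \eqref{mode} then determine $z$ from $V$, and an integration by parts gives $\int\phi z=-V\int w_\nu(1+\kappa\chi)$. Hence \eqref{mode} has a nontrivial solution if and only if
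$$
D(\nu,\kappa,\chi):=1+\int_0^1w_\nu\,(1+\kappa\chi)\,\rd a=0\ .
$$
Differentiating the equation for $z$ with respect to $\nu$ shows that this solution starts no Jordan chain of length two if $\partial_\nu D\ne0$.

Let $k$ concentrate at $a=1$ and let $\nu\to2\pi i$. Then $\hat k(\nu)\to1$ while $\hat\phi(2\pi i)\ne0$. Therefore $|w_\nu(0)|\to\infty$ and $w_\nu(a)/w_\nu(0)\to e^{2\pi ia}$ for $a<1$. We fix $k$, vanishing on $[0,1/2]$, and a nonreal $\nu$ with $\re\nu>0$ such that the values of $w_\nu$ at $a=1/6,\,1/2,\,5/6$ span $\C$ as a convex cone. Then $\int w_\nu\chi$ takes every complex value as $\chi$ runs through the smooth positive functions. Let $\kappa>0$ be a simple Neumann eigenvalue, and put $d:=\re\nu/\kappa$ and $\omega:=\operatorname{Im}\nu>0$. The positive functions form a nonempty open subset of the affine space
$$
\mathcal A:=\{\chi\in C^\infty(J)\,;\,D(\nu,\kappa,\chi)=0\}\ ,
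$$
and for each of them $\pm i\omega$ are eigenvalues of $\phi$.

By the proof of (i), the mode $\kappa=0$ contributes no eigenvalue on $i\R$. So \eqref{H5} holds unless $\chi$ satisfies one of the countably many affine equations
$$
\partial_\nu D(\nu,\kappa,\chi)=0\ ,\qquad D(\nu',\kappa',\chi)=0\ ,
$$
where $\kappa'>0$ is a Neumann eigenvalue and $\nu'\in\kappa'd+i\omega\mathbb Q$ differs from $\nu$ and its conjugate $\nu^*$. Such an equation can hold on all of $\mathcal A$ only if $\partial_\nu w_\nu$, respectively $w_{\nu'}$, is a linear combination of $w_\nu$ and $w_{\nu^*}$. On $[0,1/2]$ we have
$$
w_\nu(a)=C(\nu)e^{\nu a}+\frac{\phi(a)}{1+\nu}\ ,
$$
and $C(\nu)\ne0$ because $w_\nu(1/6)$ and $w_\nu(1/2)$ have different arguments. The functions $e^{\nu a}$, $ae^{\nu a}$, $e^{\nu^*a}$, $e^{\nu'a}$, and $e^{-a}$ are linearly independent, and $w_{\nu'}\ne0$. Hence no such combination exists. By Baire's theorem there is a positive $\chi_0\in\mathcal A$ for which \eqref{H5} holds.

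Finally choose $\chi_1\in C^\infty(J)$ with $\kappa\int w_\nu\chi_1=-\partial_\nu D(\nu,\kappa,\chi_0)$, and put $\chi_\theta:=\chi_0+\theta\chi_1$. Then $\lambda'(0)=1$, which gives \eqref{H6}. Theorems~\ref{T1} and~\ref{T4} apply. The periodic solutions are positive since they are uniformly close to $\phi$, and they depend on $x$ since $\re\psi_\theta$ does.
\end{proof}

\begin{rems}\rm
(a) The instability in Theorem~\ref{T2}\,(i) occurs within the positive cone.

\begin{proof}
In the proof of Theorem~\ref{T1} take $\vartheta$ slightly below $e^{\lambda_0(n)T}$. Then $P$ projects onto the line spanned by the eigenfunction $\psi$ for $\lambda_0(n)$, which we may take in the interior of the cone. Along a small backward orbit, $x_j=Px_j+o(\|Px_j\|)$ and $Px_{j+1}=e^{\lambda_0(n)T}Px_j+o(\|Px_j\|)$. If $Px_0$ is a positive multiple of $\psi$, all $x_j$ are therefore positive, and they tend to zero as $j\to-\infty$.
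\end{proof}

(b) The results of \cite{WZ,W23} for linear diffusion are stated in spaces of functions integrable in age and need less smoothness, so they are not literally contained in Theorem~\ref{T1}. We use bounded functions of age because the diffusion coefficient may depend on $u(t,a)$ itself. The case $a_m=\infty$ and the degenerate case $d\equiv0$ of \eqref{3} are not covered, and nothing is claimed about solutions far from an equilibrium.
\end{rems}

\end{document}
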